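\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{enumitem}
\setlist[enumerate]{label=\textnormal{(\roman*)},leftmargin=2em,itemsep=3pt}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Unif}{Unif}
\DeclareMathOperator{\Rea}{Re}
\title[Ross's second conjecture at every load]{Ross's second queueing conjecture fails at every load, by a bounded amount}
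\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Ross's second conjecture asserts that speeding up a stationary arrival-rate process cannot increase the mean workload of a single-server queue. Shmalo recently refuted it with a 64-state environment at loads up to $2\cdot10^{-4}$. We show that it fails at every load $\rho<1$, and we determine the order of the largest possible failure. At every load there is a counterexample with 24 states, and one with 25 states whose autocovariance is exactly exponential. Conversely, if the service law has a finite eighth moment, faster modulation increases the mean workload by at most $C\rho$. The constant depends only on the service law, and the bound holds for all stationary ergodic environments and all pairs of speeds. For deterministic service it is sharp up to a constant factor on the whole range $0<\rho<1$. The proof shows that the conjectured ordering is exactly true for Brownian and inverse Gaussian input, and then applies a three-moment comparison of expected maxima that is uniform over all drift functions.
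\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}
Jobs arrive at a single server working at unit speed. Their sizes are independent copies of a variable $B\ge0$, independent of everything else, with moments $b_k=\E B^k$ and $b_1>0$. The environment is a jointly measurable, stationary, ergodic process $F\ge0$ with mean $\rho\in(0,1)$. Given $F$, arrivals are Poisson with intensity
\begin{equation}\label{eq:arrival}
 \lambda_c(t)=F(ct)/b_1,\qquad c>0.
\end{equation}
Thus $F$ is the instantaneous load, $\rho$ is the mean load, and $c$ is the modulation speed. Let $w(c)\in(0,\infty]$ be the mean stationary workload.

The second conjecture of Ross \cite{Ross78}, as formulated by Leskel\"a \cite[Problem~1]{Leskela22}, is that
\begin{equation}\label{eq:ross}
 w(c_2)\le w(c_1)\qquad\text{whenever }c_1\le c_2.
\end{equation}
Shmalo \cite{Shmalo26} disproved it in light traffic. The main example there has 64 states, service law $\Unif[0.99,1.01]$ and load $\rho\le2\cdot10^{-4}$, and the certified increase in workload is $\rho^2/2400$. This leaves open whether \eqref{eq:ross} can fail at moderate or heavy load, and how badly it can fail. We answer both questions.

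\subsection{Counterexamples at every load}
\begin{theorem}[Finite-state environments]\label{thm:finite}
Let $0<\rho<1$. In each of the following settings, \eqref{eq:ross} fails for some stationary Markov chain $F$ with mean $\rho$, values in $(0,1)$, and positive transition rates between all states.
\begin{enumerate}
\item The chain has $25$ states, and the service law is prescribed to be either $\Unif[0.99,1.01]$ or $B\equiv1$. For small $\rho$, $24$ states suffice.
\item The chain has $24$ states, and $B$ has a suitable compactly supported density.
\item The chain has $25$ states, $B$ has a suitable compactly supported density, and
\[
 \Cov(F(0),F(t))=\Var(F(0))\,e^{-\alpha|t|}\qquad\text{for some }\alpha>0.
\]
\end{enumerate}
\end{theorem}
Part (iii) strengthens the 128-state example with positive autocovariance in \cite[Theorem~1.2]{Shmalo26}. There is a two-state chain with the same mean and covariance as in (iii), and two-state chains satisfy \eqref{eq:ross} by \cite{BR98}. Hence the necessary and sufficient condition requested in \cite{Leskela22} cannot be expressed through the mean and covariance of $F$.

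With a periodic environment, one example covers all loads, and the gap can be computed exactly.
\begin{theorem}[An exact gap]\label{thm:periodic}
Let $B\equiv1$ and $F(t)=\rho(1+\cos(t+U))$, with $U$ uniform on $[0,2\pi]$. Let $\zeta\in(0,1)$ solve $\zeta=e^{-\rho(1+\zeta)}$, and put $\delta=-\frac{2\rho}{3\pi}\sin U$. For every $0<\rho<1$,
\begin{equation}\label{eq:exactgap}
 w(3\pi)-w(2\pi)=\frac12\,\E\Bigl[\delta\tanh\frac{(1+\zeta)\delta}{2}\Bigr]>\frac{\rho^2}{180}.
\end{equation}
\end{theorem}

\subsection{The size of the failure}
Let $\Delta_B(\rho)$ be the supremum of $w(c_2)-w(c_1)$ over all environments with mean $\rho$ and all $c_1\le c_2$ with $w(c_1)<\infty$. The following is our main result.

\begin{theorem}[Sharp order of the failure]\label{thm:size}
If $\E B^8<\infty$, there is a constant $C_B$, depending only on the service law, such that for every environment, every load $0<\rho<1$ and all $c_1\le c_2$,
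\begin{equation}\label{eq:size}
 w(c_2)\le w(c_1)+C_B\,\rho.
\end{equation}
For $B\equiv1$ there is a constant $\kappa>0$ such that $\kappa\rho\le\Delta_B(\rho)\le C_B\rho$ for all $0<\rho<1$.
\end{theorem}
No boundedness, mixing or Markov property of $F$ is assumed, and temporary overload is allowed. Rolski's bound \cite{Rolski81}, $w(c)\ge\rho b_2/(2b_1(1-\rho))$, turns \eqref{eq:size} into
\[
 w(c_2)\le\Bigl(1+\frac{2b_1C_B}{b_2}(1-\rho)\Bigr)w(c_1).
\]
The conjecture is therefore asymptotically true in heavy traffic, uniformly over environments and speeds.

Behind \eqref{eq:size} is a model in which the conjecture holds exactly. Call $X=(X(u))_{u\ge0}$ a \emph{drift} if it is a c\`adl\`ag process with stationary increments and $X(0)=0$. For an independent centered L\'evy process $Z$, put
\begin{equation}\label{eq:g}
 g(X,Z)=\E\sup_{u\ge0}\{X(u)+Z(u)\},\qquad X_c(u)=X(cu)/c.
\end{equation}
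An \emph{inverse Gaussian process} is the first-passage-time process of a Brownian motion with positive drift.

\begin{theorem}[Exact ordering]\label{thm:exact}
Let $Z$ be a Brownian motion or a centered inverse Gaussian process. For every drift $X$, the function $c\mapsto g(X_c,Z)$ is nonincreasing.
\end{theorem}
The mean waiting time in the queue has the form $g(X_c,L)$, with $L$ a centered compound Poisson process. Theorem~\ref{thm:three} shows that replacing $L$ by the centered inverse Gaussian process with the same second and third moments changes $g$ by a bounded amount, whatever the drift.

\subsection{Relation to the literature}
The ordering \eqref{eq:ross} is known under structural assumptions on the environment: for on--off chains \cite{Ross78}, for a class of chains with special transition rates \cite{CCP91}, and for doubly stochastically monotone chains \cite{BR98}. See also \cite{MR04,Leskela22}. For general environments, Rolski \cite{Rolski81,Rolski86} compared $w(c)$ with the averaged and the frozen systems. We know of no earlier general comparison of two finite speeds beyond what those bounds imply.

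The closest work is \cite{Shmalo26}. Our finite-state examples start from the cyclic chain introduced there, and Theorem~\ref{thm:finite}(i) uses the light-traffic expansion proved there. Heyman \cite{Heyman82} showed that a time-varying arrival rate can give the same mean delay as a constant one. The value of $w(2\pi)$ in Theorem~\ref{thm:periodic} is an instance of that phenomenon, and we claim no novelty for it. The recursion used for unit service goes back to Crommelin \cite{Crommelin32}.

Reflected Brownian motion with periodic drift is the heavy-traffic limit of periodic queues \cite{Whitt14}. For a constant drift, third-moment corrections to diffusion approximations of maxima are classical \cite{Siegmund79,BG06}, and three-moment matching is a familiar device in ruin theory \cite{DeVylder78}. Our comparison uses Lindeberg's replacement method; see \cite{Chatterjee06} for a general form. The additional difficulty is to make the error independent of both the drift and the time horizon.

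Sections~\ref{sec:periodic} and \ref{sec:finite} contain the counterexamples. Section~\ref{sec:exact} proves Theorem~\ref{thm:exact}, Section~\ref{sec:three} proves the three-moment comparison, and Section~\ref{sec:size} combines them.

\section{A periodic environment with an exact gap}\label{sec:periodic}
\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
Condition on $U$. The cumulative intensity differs from $\rho t$ by a bounded amount. The workload is therefore stochastically dominated by a constant plus a stable $M/D/1$ workload, and has all moments. The number $N_t$ of jobs present satisfies
\[
 N_{t+1}=(N_t-1)_++\#\{\text{arrivals in }(t,t+1]\}.
\]
At speed $3\pi$, the arrival counts in $(0,1],(1,2],\dots$ have means $\rho+\delta$ and $\rho-\delta$ alternately, and $N_2$ has the law of $N_0$. At speed $2\pi$ the same holds with $\delta$ replaced by zero.

For $i=0,1$, put $Y_i=(N_i-1)_+$, $y_i=\E Y_i$ and $p_i=\Pp(N_i=0)$. Taking means in the two steps of the recursion gives
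\[
 p_0+p_1=2(1-\rho),\qquad y_1-y_0=\delta-\tfrac12(p_0-p_1).
\]
Next take second factorial moments, use $N_i(N_i-1)=Y_i(Y_i-1)+2Y_i$, and add the two equations:
\begin{equation}\label{eq:ysum}
 (1-\rho)(y_0+y_1)=\rho^2+\delta^2-\delta(y_1-y_0)=\rho^2+\tfrac12\delta(p_0-p_1).
\end{equation}
The generating functions $H_i(z)=\E z^{Y_i}$ satisfy
\[
 zH_1+(1-z)p_1=e^{(\rho+\delta)(z-1)}H_0,\qquad
 zH_0+(1-z)p_0=e^{(\rho-\delta)(z-1)}H_1.
\]
At $z=-\zeta$ these become
\[
 (1+\zeta)p_1=\zeta\bigl(H_1+e^{-(1+\zeta)\delta}H_0\bigr),\qquad
 (1+\zeta)p_0=\zeta\bigl(H_0+e^{(1+\zeta)\delta}H_1\bigr).
\]
Hence $p_0=e^{(1+\zeta)\delta}p_1$, and $p_0-p_1=2(1-\rho)\tanh((1+\zeta)\delta/2)$.

Now average over $U$. In stationarity the job in service contributes $\rho/2$ to the mean workload, and the waiting jobs contribute $\E(y_0+y_1)/2$. By \eqref{eq:ysum},
\[
 w(3\pi)=\frac{\rho}{2(1-\rho)}+\frac12\,\E\Bigl[\delta\tanh\frac{(1+\zeta)\delta}2\Bigr],
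 \qquad w(2\pi)=\frac{\rho}{2(1-\rho)}.
\]
Finally, $|\delta|<0.22$ and $\tanh x\ge x-x^3/3$ for $x\ge0$. The gap is thus at least $0.99\,\E\delta^2/4=0.99\rho^2/(18\pi^2)>\rho^2/180$.
\end{proof}

\section{Finite-state counterexamples}\label{sec:finite}
\subsection{A cycle with 24 states}
Let $P$ be the cyclic shift on $\Z/24\Z$ and $\Pi$ the uniform averaging operator. Let $Y$ be the stationary chain with generator $Q$, where
\[
 Q=\frac{P-I}{\sin(\pi/12)}+10^{-5}(\Pi-I),\qquad
 \chi(j)=\cos\Bigl(\frac{\pi j}{12}+\frac\pi{48}\Bigr),\qquad d=\tan\frac\pi{24}+10^{-5}.
\]
As in \cite[Lemma~3.1]{Shmalo26}, the function $\chi$ is injective, has mean zero and satisfies $|\chi|<1$. Since $e^{\ii\pi j/12}$ is an eigenfunction of $Q$ with eigenvalue $-d+\ii$,
\begin{equation}\label{eq:cov}
 \E[\chi(Y_0)\chi(Y_t)]=\tfrac12e^{-d|t|}\cos t.
\end{equation}

\begin{lemma}\label{lem:cycle}
Let $B_0$ take values in $[0.99,1.01]$, and put
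\[
 A(c)=\E\int_0^\infty(B_0-u)_+e^{-dcu}\cos(cu)\,du.
\]
There are speeds $c_1<c_2$ with $A(c_1)<A(c_2)$.
\end{lemma}
\begin{proof}
We have $A(c)=\E[B_0^2I_d(cB_0)]$, where $I_d(c)=\Rea\bigl((z-1+e^{-z})/z^2\bigr)$ and $z=c(d-\ii)$. Differentiation gives
\begin{align*}
 c^3(1+d^2)^2I_d'(c)={}&e^{-cd}\bigl(c(1+d^2)+4d\bigr)\sin c
 +e^{-cd}\bigl(2(1-d^2)-cd(1+d^2)\bigr)\cos c\\
 &-2(1-d^2)-cd(1+d^2).
\end{align*}
Since $\tan(\pi/24)=\sqrt6-\sqrt3+\sqrt2-2$, we have $0.1316<d<0.1317$. For $c=5\pi/2-x$ with $0\le x\le0.16$, it follows that
\begin{gather*}
 e^{-cd}\ge0.355(1+0.13x),\qquad c(1+d^2)+4d\ge8.51-1.02x,\\
 2(1-d^2)-cd(1+d^2)\ge0.9,\qquad 2(1-d^2)+cd(1+d^2)\le3.02.
\end{gather*}
The product of the first two lower bounds is at least $3.021$. Therefore
\[
 c^3(1+d^2)^2I_d'(c)\ge3.021(1-x^2/2)+0.3x-3.02>0.
\]
For $c_*=5\pi/2.02$, the variable $c_*B_0$ lies in $[5\pi/2-0.16,\,5\pi/2]$. Hence $A'(c_*)>0$.
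\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}\textnormal{(i)}]
We use the following consequence of \cite[Theorem~2.1]{Shmalo26}. If the arrival rate is $\eps G(ct)$, with $G\ge0$ bounded and stationary, then as $\eps\downarrow0$,
\[
 w(c)=\frac{\eps b_2\E G(0)}2+\eps^2b_1\int_0^\infty\E(B-u)_+\,\E[G(0)G(cu)]\,du+O(\eps^3).
\]
Take $B=B_0$ with either prescribed law, so that $b_1=1$, and take $G=2+\chi(Y)$. By \eqref{eq:cov} and Lemma~\ref{lem:cycle}, the environment $\eps G$ has a gap $\gamma_\eps=w(c_2)-w(c_1)>0$ for all small $\eps$. This gives 24 states at small loads.

Fix such an $\eps<1/3$. Suppose $F_*\in(0,1)$ and $\rho=2\eps p+(1-p)F_*$ with $0<p<1$. Adjoin an isolated state $*$ with load $F_*$. Let $\nu$ give mass $1-p$ to $*$ and spread mass $p$ uniformly on the cycle. At the times of an independent Poisson process of rate $\alpha$, resample the state from $\nu$. The new chain has positive rates, invariant law $\nu$ and mean load $\rho$.

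Construct all these queues by thinning one $M/G/1$ queue with load $\max(3\eps,F_*)<1$. The workload at time zero depends on the environment only during the current busy period of that queue. As $\alpha\downarrow0$, the probability of a resampling in this period tends to zero. The constant environment $F_*$ has no gap, so dominated convergence gives
\begin{equation}\label{eq:switch}
 w(c_2)-w(c_1)\longrightarrow p\gamma_\eps>0.
\end{equation}
For a given $\rho$, choose $3\eps<\rho$ and $F_*=(1+\rho)/2$. The 25 loads are then distinct.
\end{proof}

\subsection{Two job sizes}
In the remaining examples, very small jobs carry most of the load. The large jobs are in light traffic relative to the capacity that is left.

\begin{lemma}\label{lem:twosizes}
Let $F$ take finitely many values in $(0,1)$, put $s=1-F$, and let $B_1>0$ be bounded. Let the service law be the mixture of the laws of $B_1$ and $\delta^3B_1$ in which the first component carries a fraction $\delta$ of the load. Then
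\begin{equation}\label{eq:twosizes}
 \lim_{\delta\downarrow0}\frac{w(c)\,\E B_1}{\delta}
 =\E\int_0^\infty\Bigl(B_1-\int_0^ts(cu)\,du\Bigr)_+dt-\frac{\E B_1^2}2.
\end{equation}
\end{lemma}
\begin{proof}
Let $V[\sigma]$ be the workload of the large jobs alone, at a server with speed $\sigma(ct)$. The workload is a supremum of net inputs. Jensen's inequality over the small jobs therefore gives $w(c)\ge\E V[s+\delta]$.

For an upper bound, reserve speed $F(ct)$ for the small jobs. After a time change they form an $M/G/1$ queue with load $1-\delta$ and job sizes $O(\delta^3)$. Hence $w(c)\le\E V[s]+O(\delta^2)$.

Let $\sigma$ be $s$ or $s+\delta$, and put $s_0=\min s>0$. Under first-come, first-served service, $V[\sigma]$ is at least the sum of the residual sizes that the jobs would have if each were served alone. A job of size $b$ that finds work $D$ adds to the difference only if $D>0$. It then adds at most $b$, for a time at most $(D+b)/s_0$. By domination with a homogeneous queue of rate $O(\delta)$ and speed $s_0$, the difference has mean $O(\delta^2)$.

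Large jobs arrive at rate $\delta F(ct)/\E B_1$. The limit in \eqref{eq:twosizes} is consequently
\[
 \E\Bigl[(1-s(0))\int_0^\infty\Bigl(B_1-\int_0^ts(cu)\,du\Bigr)_+dt\Bigr].
\]
By stationarity, the term containing $s(0)$ equals
\[
 \E\int_0^\infty s(-ct)\Bigl(B_1-\int_0^ts(-cu)\,du\Bigr)_+dt=\frac{\E B_1^2}2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}\textnormal{(ii)} and \textnormal{(iii)}]
Let $B_0\sim\Unif[0.99,1.01]$. For $0<a<1$ put $y=1+a\chi$. Let $\widetilde Y$ be the stationary chain with generator $\widetilde Q_{jk}=Q_{jk}/y(j)$; its invariant law is $y/24$. The clock $\int dt/y(\widetilde Y_t)$ turns it into a chain with generator $Q$. Hence, by \eqref{eq:cov},
\begin{align}\label{eq:clock}
 \E\int_0^\infty\Bigl(B_0-\int_0^t\frac{du}{y(\widetilde Y_{cu})}\Bigr)_+dt
 &=\E\int_0^\infty(B_0-x)_+\,y(Y_0)y(Y_{cx})\,dx\notag\\
 &=\tfrac12\E B_0^2+\tfrac12a^2A(c).
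\end{align}

For (ii), take $a=\rho/2$, $\eta=1-\rho$ and $F=1-\eta/y(\widetilde Y)$. This process has 24 distinct values in $(0,1)$ and mean $\rho$. With $B_1=\eta B_0$, the first term on the right of \eqref{eq:twosizes} is $\eta$ times \eqref{eq:clock}. Lemma~\ref{lem:cycle} gives $w(c_2)>w(c_1)$ for small $\delta$.

For (iii), take $a=1/2$, a small $\eta>0$, and $\alpha=\sqrt\eta$. Give state $j$ the load $F_j=1-\eta/y(j)$, and adjoin a state $*$ with load $F_*=\rho/2$. Keep the rates of $\widetilde Q$ within the cycle, and add the rates
\[
 q_{j*}=\frac{\alpha(F_j-\rho)+(\widetilde QF)_j}{F_j-F_*},\qquad
 q_{*j}=\frac{\alpha(\rho-F_*)}{\sum_k(F_k-F_*)}.
\]
They are positive for small $\eta$, because $\widetilde QF=O(\eta)$. By construction, $F-\rho$ is an eigenfunction of the new generator with eigenvalue $-\alpha$. This gives the mean $\rho$ and the stated covariance.

As $\eta\downarrow0$, the added rates tend to zero. The mean being $\rho$, the stationary mass of the cycle tends to $p=\rho/(2-\rho)$. The conditional law on the cycle tends to $y/24$, the only invariant law of $\widetilde Q$. Moreover $s/\eta$ equals $1/y\ge2/3$ on the cycle and tends to infinity at $*$. Take $B_1=\eta B_0$ again. By dominated convergence, the first term on the right of \eqref{eq:twosizes}, divided by $\eta$, tends to $p$ times \eqref{eq:clock}. It remains to choose $\eta$ small and then $\delta$ small.
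\end{proof}

\section{Exact ordering for Brownian and inverse Gaussian input}\label{sec:exact}
Since $(X_{c_1})_c=X_{c_1c}$, Theorem~\ref{thm:exact} amounts to
\begin{equation}\label{eq:target}
 g(X_c,Z)\le g(X,Z)\qquad(c>1).
\end{equation}

\subsection{Reduction to periodic drifts}
Call a drift \emph{periodic} if $X(u)=f(U+u)-f(U)$, where $f$ is smooth, $f'$ is periodic with negative mean, and $U$ is uniform over a period.

\begin{lemma}\label{lem:periodic}
Let $Z$ be a centered L\'evy process with finite variance. If \eqref{eq:target} holds for all periodic drifts, then it holds for all drifts.
\end{lemma}
\begin{proof}
With $Z'(u)=cZ(u/c)$, inequality \eqref{eq:target} reads $g(X,Z')\le c\,g(X,Z)$. For a c\`adl\`ag function $f$ on $[0,S]$, put
\[
 \Gamma_S(f,Z)=\int_0^S\E\sup_{0\le u\le S-t}\{f(t+u)-f(t)+Z(u)\}\,dt.
\]
We claim that $\Gamma_S(f,Z')\le c\,\Gamma_S(f,Z)$.

Suppose first that $f$ is smooth, and extend $f'$ smoothly with period $S+1$. Let $\psi$ be smooth with the same period, zero on $[0,S]$ and positive on $(S,S+1)$. For large $k$, the slope $f'-k\psi$ defines a periodic drift $X^k$, and $g(X^k,Z)<\infty$. As $k\to\infty$, the supremum started at phase $t\in[0,S]$ decreases to the supremum over $u\le S-t$. For $S<t<S+1$ it decreases to zero. Thus $(S+1)g(X^k,Z)\to\Gamma_S(f,Z)$, and likewise for $Z'$. This proves the claim for smooth $f$.

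A c\`adl\`ag $f$, extended by $f(S)$, is the bounded pointwise limit of its smooth averages over shrinking intervals to the right. For each $t$ the suprema converge almost surely, since $Z$ and $f(t+\cdot)$ almost surely have no common jump. The claim follows by dominated convergence.

Apply the claim to the paths of $X$. By stationarity of increments and monotone convergence,
\[
 \frac1S\,\E\Gamma_S(X,Z)=\frac1S\int_0^S\E\sup_{u\le t}\{X(u)+Z(u)\}\,dt\longrightarrow g(X,Z),
\]
and likewise for $Z'$.
\end{proof}

\subsection{Brownian input}
By scaling space we may take $Z=W$, with $\Var W(t)=2t$. Given a periodic drift, put $b(t)=f'(-t)$, and let $-m<0$ be its mean. With $W$ two-sided, define
\[
 V_t=\sup_{s\le t}\Bigl\{\int_s^tb+W(t)-W(s)\Bigr\},\qquad q(t,v)=\Pp(V_t>v).
\]
Let $h(t,v)$ be the expected time for this reflected process to reach zero when it starts from $v$ at time $t$. Both $q$ and $h$ are periodic in $t$, and $q$ is a hitting probability in reversed time. They solve
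\begin{equation}\label{eq:pde}
 q_t=q_{vv}-bq_v,\quad q(t,0)=1;\qquad h_t+h_{vv}+bh_v=-1,\quad h(t,0)=0.
\end{equation}

Choose $a$ such that $|\int_s^tb+m(t-s)|\le a$ for all $s,t$. Comparison with constant drift gives $e^{-m(v+a)}\le q\le e^{-m(v-a)}$ and $|h-v/m|\le a/m$. By local parabolic estimates \cite{Friedman64}, $q$ and $h$ are smooth up to $v=0$, the derivatives of $q$ are $O(e^{-mv})$, and the derivatives of $h$ are bounded. The strong maximum principle and Hopf's lemma give $q_v<0<h_v$ for all $v\ge0$. Put
\[
 p=-q_v,\qquad \ell=-\log q,\qquad r=\ell_v=\frac pq,\qquad
 R=\frac1q\int_v^\infty q\,dv',\qquad \Xi=\sqrt{\ell h}.
\]
The function $\Xi$ is smooth, because $\ell/v$ and $h/v$ are smooth and positive.

Write $\av\phi$ for the average over one period of $\int_0^\infty\phi(t,v)\,dv$, so that $g(X,W)=\av q$. All integrands below decay exponentially in $v$.

\begin{lemma}[Four identities]\label{lem:identities}
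We have
\begin{align}
 \av{bph}&=\av q-2\av{ph_v},\label{eq:id1}\\
 \av{qr^2h}&=\av{q\ell},\label{eq:id2}\\
 \av{ph_v\Xi_v}&=\av{p\,\Xi},\label{eq:id3}\\
 \av q-\av{q\ell}&=\av{q(1+\ell)(1-rR)^2}.\label{eq:id4}
\end{align}
\end{lemma}
\begin{proof}
If $\phi$ is periodic and vanishes at $v=0$, integration by parts and \eqref{eq:pde} give
\[
 \av{h(\phi_t-\phi_{vv}+b\phi_v)}=\av\phi.
\]
For $\phi=vp$ the expression in parentheses is $bp-2p_v$. Since $\av{vp}=\av q$ and $\av{hp_v}=-\av{ph_v}$, this gives \eqref{eq:id1}. For $\phi=q\ell$ it is $p^2/q=qr^2$, which gives \eqref{eq:id2}.

For the other two identities, let $\Theta=\Theta(\ell,\phi)$ be a function of $\ell$ and of another periodic function $\phi$. Since $\ell_t=0$ at $v=0$,
\begin{equation}\label{eq:jacobian}
 \av{\Theta_\phi\,(\ell_v\phi_t-\ell_t\phi_v)}=\av{\partial_t(\Theta\ell_v)-\partial_v(\Theta\ell_t)}=0.
\end{equation}
Equation \eqref{eq:pde} gives $\ell_t=r_v-r^2-br$, and hence
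\[
 q(\ell_vh_t-\ell_th_v)=-p-(ph_v)_v.
\]
Take $\phi=h$ and $\Theta=\frac23e^{-\ell}\ell^{1/2}h^{3/2}$, so that $\Theta_\phi=q\,\Xi$. Then \eqref{eq:jacobian} says that $\av{\Xi(p+(ph_v)_v)}=0$. Integration by parts gives \eqref{eq:id3}.

Next, $R_v=rR-1$ and $R_t=r+b+R\ell_t$, so $\ell_vR_t-\ell_tR_v=r_v$. Take $\phi=R$ and $\Theta=\frac13\ell e^{-\ell}R^3$. Then $\av{q\ell R^2r_v}=0$, and integration by parts yields
\[
 \av{q(1+\ell)r^2R^2}=2\av{q\ell rR}.
\]
Also $\av{qRr}=\av{q\ell}$, because $(qR)_v=-q$ and $r=\ell_v$. Expanding the square in \eqref{eq:id4} and inserting these two relations proves it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact} for Brownian motion]
Put $n=rh_v>0$. The arithmetic--geometric mean inequality gives
\[
 \Xi_v=\frac{rh+\ell h_v}{2\sqrt{\ell h}}\ge\sqrt n.
\]
Using \eqref{eq:id3}, \eqref{eq:id2} and \eqref{eq:id4} in that order, we obtain
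\[
 \av{qn^{3/2}}\le\av{ph_v\Xi_v}=\av{qr\sqrt{\ell h}}\le\tfrac12\av{q(r^2h+\ell)}=\av{q\ell}\le\av q.
\]
Since $n\le(2n^{3/2}+1)/3$, it follows that
\begin{equation}\label{eq:key}
 \av{ph_v}=\av{qn}\le\av q.
\end{equation}

Let $G(\kappa)=g(\kappa X,W)$, a finite convex function of $\kappa>0$. Brownian scaling gives $g(X_c,W)=\kappa G(\kappa)$ with $\kappa=c^{-1/2}$. We must show that $\kappa G(\kappa)$ is nondecreasing.

Let $\gamma_t$ be the last zero of $V$ before $t$; it attains the supremum defining $V_t$. When $b$ is replaced by $\kappa b$, that supremum is therefore at least $V_t+(\kappa-1)\int_{\gamma_t}^tb$. For fixed $s$, the set $\{t>s:\gamma_t<s\}$ has expected length $\E h(s,V_s)=\int ph\,dv$. Fubini's theorem and periodicity now give
\[
 G(\kappa)\ge G(1)+(\kappa-1)\av{bph}.
\]
If $G$ is differentiable at $1$, then by \eqref{eq:id1} and \eqref{eq:key},
\[
 G(1)+G'(1)=2\bigl(\av q-\av{ph_v}\bigr)\ge0.
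\]
Applying this to each drift $\kappa X$ shows that $(\kappa G)'\ge0$ almost everywhere. As $G$ is locally Lipschitz, $\kappa G(\kappa)$ is nondecreasing. Lemma~\ref{lem:periodic} completes the proof.
\end{proof}

\subsection{Inverse Gaussian input}
Let $S(y)=y/\mu+\sigma W(y)$ with $\mu,\sigma>0$, and let $J(z)=\inf\{y:S(y)>z\}$. The first three cumulants of $J(1)$ are
\begin{equation}\label{eq:cumulants}
 \mu,\qquad 2\sigma^2\mu^3,\qquad 12\sigma^4\mu^5.
\end{equation}
Let $-D$ be the overall minimum of $S$ on $[0,\infty)$ and $\gamma$ the time at which it is attained. Both have finite means. We use the classical fact that
\begin{equation}\label{eq:lastpassage}
 \bigl(\sup\{y:S(y)\le z-D\}-\gamma\bigr)_{z\ge0}\quad\text{has the law of }J.
\end{equation}
Indeed, the post-minimum process is $S$ conditioned to stay positive \cite{Williams74}. That process has the law of $2\overline S-S$, where $\overline S$ is the running maximum \cite{RP81}, and the future infimum of $2\overline S-S$ is $\overline S$.

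The idea is to exchange the time and work axes, which turns inverse Gaussian input into Brownian input.

\begin{proof}[Proof of Theorem~\ref{thm:exact} for $Z(z)=J(z)-\mu z$]
By Lemma~\ref{lem:periodic} we may assume that $X$ is periodic. Put $T(x)=\mu x-f(x)$ and
\[
 V(x)=\sup_{z\ge0}\{J(z)-T(x+z)+T(x)\}.
\]
Let $\mathcal G(T)$ be the period average of $\E V(x)$. Then $g(X_c,Z)=\mathcal G(T_c)$, where $T_c(x)=T(cx)/c$.

We first reduce to increasing $T$. Let $\underline T(x)=\inf_{x'\ge x}T(x')$. Since $J$ is nondecreasing, replacing $T(x+z)$ by $\underline T(x+z)$ does not change the supremum. So $\mathcal G(T)$ equals $\mathcal G(\underline T)$ plus the period average of $T-\underline T\ge0$. At speed $c$ the latter term is divided by $c$, and it suffices to treat $\underline T$. The functional $\mathcal G$ is Lipschitz for the uniform norm. After a uniform approximation we may therefore assume that $T$ is smooth, with a positive periodic derivative.

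Let $\Lambda=T^{-1}$, and let $\lambda<1/\mu$ be its mean slope. For a fixed path $J$, consider the planar set
\[
 \{(x,t):t<T(x),\ \ t+J(z)>T(x+z)\text{ for some }z\ge0\}.
\]
Its section at $x$ has length $V(x)$. Its section at $t$ has length
\[
 A(t)=\sup_{z\ge0}\{\Lambda(t+J(z))-\Lambda(t)-z\}.
\]
The set is invariant under translation by one period of the graph of $T$. By Fubini's theorem, the period average of $\E A(t)$ is $\lambda\mathcal G(T)$.

Now realize $J$ by \eqref{eq:lastpassage}. Because $\Lambda$ is increasing, among all $y$ with a given value of $S(y)$ the last one maximizes $\Lambda(t+y)$. Hence
\[
 \sup_{y\ge0}\{\Lambda(t+y)-\Lambda(t)-S(y)\}=A(t+\gamma)+\Lambda(t+\gamma)-\Lambda(t)+D.
\]
Average over a period in $t$ for each path, and then take expectations. If $\widetilde X$ is the periodic drift defined by $\Lambda(y)-y/\mu$, we get
\[
 g(\widetilde X,\sigma W)=\lambda\,\mathcal G(T)+\lambda\E\gamma+\E D.
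\]
Replacing $T$ by $T_c$ replaces $\widetilde X$ by $\widetilde X_c$ and leaves $\lambda$, $\E\gamma$ and $\E D$ unchanged. The Brownian case shows that $\mathcal G(T_c)$ is nonincreasing in $c$.
\end{proof}

\section{A three-moment comparison for expected maxima}\label{sec:three}
\begin{theorem}[Uniform comparison]\label{thm:three}
Let $Z^0$ be a centered L\'evy process with $\E|Z^0(1)|^8<\infty$. Let $Z^1$ be a centered inverse Gaussian process with the same second and third moments. There is $C<\infty$ such that, for every integer $n\ge1$ and every c\`adl\`ag function $f$ on $[0,n]$,
\[
 \Bigl|\E\sup_{[0,n]}(f+Z^0)-\E\sup_{[0,n]}(f+Z^1)\Bigr|\le C.
\]
\end{theorem}
We replace unit blocks of the path one at a time. A block at distance about $K$ from the maximizer will contribute roughly $K^{-3/2}$, and only $O(K)$ blocks are that close.

For $0<\theta<1$, let $Z$ be a two-sided process with $Z(0)=0$ and independent increment paths on the blocks $[i,i+1]$. Each block is a copy of $Z^1$ with probability $\theta$ and of $Z^0$ otherwise. Put $f=-\infty$ outside $[0,n]$ and $M=\sup(f+Z)$. Let $M_i^j$ be the value of $M$ when block $i$ is forced to have type $j$. Then $\E M$ is a polynomial in $\theta$, and
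\begin{equation}\label{eq:russo}
 \frac{d}{d\theta}\E M=\sum_i\E(M_i^1-M_i^0).
\end{equation}
In this section, sums over $i$ run over $0\le i<n$. Positive constants $C$ and $\kappa$ may change from line to line and do not depend on $f$, $n$ or $\theta$.

For an integer $K\ge1$, define
\begin{gather*}
 L_{i,K}=\sup_{u\le i-K}\{f(u)+Z(u)-Z(i-K)\},\qquad
 R_{i,K}=\sup_{u\ge i+K}\{f(u)+Z(u)-Z(i+K)\},\\
 f_{i,K}=\sup_{|u-i|\le K}f(u),\qquad H_{i,K}=\max(L_{i,2K},R_{i,2K})-f_{i,K}.
\end{gather*}
Let $\omega_{i,K}$ be the oscillation of $Z$ on $[i-K,i+K]$. Its law does not depend on $i$, and the inequalities of Doob and Rosenthal give $\E\omega_{i,K}^8\le CK^4$. The pair $(L_{i,K},R_{i,K})$ is independent of the increments in this window. For $K'\ge K$,
\begin{equation}\label{eq:windows}
 \max(L_{i,K'},R_{i,K'})\le\max(L_{i,K},R_{i,K})+\omega_{i,K'}.
\end{equation}

\subsection{Few windows are close to the maximum}
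\begin{lemma}\label{lem:count}
For all $K\ge1$ and $a\ge0$,
\[
 N(K,a):=\sum_i\Pp(H_{i,K}\le a)\le C(K+a^2).
\]
\end{lemma}
\begin{proof}
Fix $m\ge1$. Choose deterministic times $u_i$ with $|u_i-i|\le K$ and $f(u_i)>f_{i,K}-1$. Consider the event
\[
 Z(u_i)\ge\max\{Z(i-2K),Z(i+2K)\}+m\sqrt K+1.
\]
It is independent of $H_{i,K}$. By the central limit theorem, there are $K_m$ and $\kappa_m>0$ such that its probability is at least $\kappa_m$ for $K\ge K_m$. This is uniform in $\theta$, since the variance is fixed and the higher moments are bounded.

If this event occurs and $H_{i,K}\le m\sqrt K$, then $f+Z$ is strictly larger at $u_i$ than at every $u$ with $|u-i|\ge2K$. That cannot happen for two indices at distance $3K$ or more. Consequently
\begin{equation}\label{eq:base}
 N(K,m\sqrt K)\le3K/\kappa_m\qquad(K\ge K_m).
\end{equation}

By \eqref{eq:windows}, $H_{i,K'}\le H_{i,K}+\omega_{i,2K'}$ for $K'\ge K$. Since $\omega_{i,2K'}$ is independent of $H_{i,K'}$,
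\begin{equation}\label{eq:recursion}
 N(K,a)\le\E N(K',a+\omega_{0,2K'}).
\end{equation}
Let $\tau$ be the supremum of $N(K,a)/(K+a^2)$ over $K\ge K_m$ and $a\ge0$. It is finite, because $N\le n$. Take $K'=K+\lceil a^2\rceil\le2(K+a^2)$ and put $\xi=a+\omega_{0,2K'}$, so that $\E\xi^4\le CK'^2$. Split \eqref{eq:recursion} according to whether $\xi\le m\sqrt{K'}$, and use \eqref{eq:base}:
\[
 N(K,a)\le\frac{3K'}{\kappa_m}+\tau\,\E\bigl[K'+\xi^2;\ \xi>m\sqrt{K'}\bigr]
 \le K'\Bigl(\frac3{\kappa_m}+\frac{C\tau}{m^2}\Bigr).
\]
Here $C$ does not depend on $m$. Choosing $m^2\ge4C$ gives $\tau\le12/\kappa_m$. The cases $K<K_m$ follow from \eqref{eq:recursion} with $K'=K_m$.
\end{proof}

\subsection{Smoothing by a window}
Let $\xi^j$ have the law of $Z^j(1)$, and let $\Sigma$ be an independent sum of $2K-1$ block increments of $Z$. Put
\[
 \Psi_K(x)=\E(\Sigma+\xi^1-x)_+-\E(\Sigma+\xi^0-x)_+.
\]
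\begin{lemma}\label{lem:smooth}
With $\sigma_K=K^{-3/2}+K^{-1/2}e^{-\kappa\theta K}$, we have
\[
 |\Psi_K(x)|\le C\min\bigl\{\sigma_K,\ (\sqrt K/|x|)^7\bigr\}.
\]
\end{lemma}
\begin{proof}
For $x>0$,
\[
 |\Psi_K(x)|\le\E\bigl[|\xi^0|+|\xi^1|;\ |\Sigma|+|\xi^0|+|\xi^1|\ge|x|\bigr]\le C(\sqrt K/|x|)^7.
\]
For $x<0$ the same bound holds, because the means agree and so positive parts may be replaced by negative parts.

Let $\varphi_j$ be the characteristic function of $\xi^j$, and put $\varphi=(1-\theta)\varphi_0+\theta\varphi_1$. The Fourier transform of $\Psi_K$ has modulus $s^{-2}|\varphi_1-\varphi_0|\,|\varphi|^{2K-1}$. Three moments agree, so
\[
 \sup|\Psi_K|\le C\int_\R\min(s^2,s^{-2})\,|\varphi(s)|^K\,ds.
\]
On a fixed neighborhood of zero, $|\varphi(s)|\le e^{-\kappa s^2}$. This part contributes $CK^{-3/2}$.

Outside that neighborhood $|\varphi|\le1-\kappa\theta$, because $\xi^1$ has a density. It thus suffices to show that $\int_I|\varphi|^{K/2}\le CK^{-1/2}$ for every unit interval $I$. We use Esseen's argument \cite{Esseen66}. A symmetrized block increment $\tilde\xi$ satisfies $\Pp(|\tilde\xi|\ge\kappa)\ge\kappa$. By Jensen's inequality,
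\[
 |\varphi(s)|^{K/2}\le e^{-K(1-|\varphi(s)|^2)/4}
 \le\E\bigl[e^{-\kappa K(1-\cos s\tilde\xi)/4}\bigm||\tilde\xi|\ge\kappa\bigr].
\]
For each value $|\tilde\xi|\ge\kappa$, the integral of the last exponential over $I$ is at most $CK^{-1/2}$.
\end{proof}

\subsection{Summing over scales}
\begin{proof}[Proof of Theorem~\ref{thm:three}]
Put $e_{i,K}=\E\Psi_K(L_{i,K}-R_{i,K})$, where the integrand is read as zero if either supremum is $-\infty$. Thus $e_{i,K}=0$ for $K>n$. The supremum of $f+Z$ outside $(i-1,i+1)$ is
\[
 \widehat M_i=Z(i-1)+\max\{L_{i,1},\ Z(i+1)-Z(i-1)+R_{i,1}\}.
\]
Hence $e_{i,1}=\E(\widehat M_i^1-\widehat M_i^0)$, with superscripts as before, and
\begin{equation}\label{eq:telescope}
 \E(M_i^1-M_i^0)=\E\bigl[(M_i^1-\widehat M_i^1)-(M_i^0-\widehat M_i^0)\bigr]
 +\sum_{K=1,2,4,\dots}(e_{i,K}-e_{i,2K}).
\end{equation}

Consider the first term. Couple the two versions so that all other blocks agree, and let $\omega$ be the sum of their oscillations on $[i-2,i+2]$. The expression in brackets has modulus at most $2\omega$. It vanishes unless $M_i^j>\widehat M_i^j$ for some $j$. In that case $\max(L_{i,1},R_{i,1})\le f_{i,1}+\omega$, so $H_{i,1}\le2\omega$ by \eqref{eq:windows}. Since $\omega$ is independent of $H_{i,1}$, Lemma~\ref{lem:count} bounds the sum of these terms over $i$ by $C\,\E[\omega(1+\omega^2)]\le C$.

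Now fix $i$ and $K$, and write $L=L_{i,K}$ and $R=R_{i,K}$. Let $L'\le L$ and $R'\le R$ be the same suprema restricted to $|u-i|\ge2K$. Averaging over the $2K$ blocks between the two windows shows that $e_{i,2K}=\E\Psi_K(L'-R')$. Only the event $\{L>L'\}\cup\{R>R'\}$ therefore contributes to $e_{i,K}-e_{i,2K}$.

If $L>L'$, then $L\le f_{i,2K}+\omega_{i,2K}$, and similarly for $R$. If $L>L'$ but $R=R'$, then $R\le L+|x|$ for both $x=L-R$ and $x=L'-R'$. The opposite case is symmetric. So on the contributing event, each finite $x\in\{L-R,\,L'-R'\}$ satisfies
\[
 |x|\ge\max(L,R)-f_{i,2K}-\omega_{i,2K}\ge D_i:=H_{i,2K}-2\omega_{i,4K},
\]
where the last step uses \eqref{eq:windows}. The two terms in $D_i$ are independent, so Lemma~\ref{lem:count} gives $\sum_i\Pp(D_i\le a)\le C(K+a^2)$ for $a\ge0$. By Lemma~\ref{lem:smooth},
\begin{align*}
 \sum_i|e_{i,K}-e_{i,2K}|
 &\le C\sum_i\E\min\bigl\{\sigma_K,\ (\sqrt K/(D_i)_+)^7\bigr\}\\
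 &\le C\int_0^{\sigma_K}\sum_i\Pp\bigl(D_i\le\sqrt K\,s^{-1/7}\bigr)\,ds\\
 &\le CK\sigma_K^{5/7}\le C\bigl(K^{-1/14}+K^{9/14}e^{-\kappa\theta K}\bigr).
\end{align*}
The sum over dyadic $K$ is at most $C\theta^{-9/14}$. By \eqref{eq:russo} and \eqref{eq:telescope}, $|\frac d{d\theta}\E M|\le C\theta^{-9/14}$. This is integrable on $(0,1)$, which proves the theorem.
\end{proof}

\section{The largest possible increase in workload}\label{sec:size}
\begin{proof}[Proof of Theorem~\ref{thm:size}]
Let $\Pp^0$ be the probability measure with density $F(0)/\rho$. It describes the environment seen by a typical arrival. Given that environment, the earlier arrivals are still Poisson with intensity \eqref{eq:arrival}. The mean first-come, first-served waiting time $d(c)$ is therefore the $\Pp^0$-mean of the workload at time zero. Brumelle's formula \cite{Brumelle71}, valid also when both sides are infinite, reads
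\begin{equation}\label{eq:brumelle}
 w(c)=\frac{\rho b_2}{2b_1}+\rho\,d(c).
\end{equation}

Measure past time by the expected number of arrivals:
\[
 T(x)=\inf\Bigl\{u\ge0:\int_{-u}^0F>b_1x\Bigr\},\qquad X(x)=b_1x-T(x).
\]
Under $\Pp^0$, we have $T(0)=0$ and $T$ has stationary increments. This is the invariance of the Palm measure of $F(t)\,dt$ under shifts by a fixed amount of mass \cite{GH73}. Hence $X$ is a drift.

Let $J_B$ be an independent compound Poisson process with rate one and jump law $B$, and put $L(x)=J_B(x)-b_1x$. At speed $c$, a jump of $J_B$ at $x$ represents an arrival at time $-T(cx)/c$. The workload at time zero is thus $\sup_{x\ge0}\{J_B(x)-T(cx)/c\}$, and $d(c)=g(X_c,L)$.

The second and third cumulants of $L(1)$ are $b_2$ and $b_3$. By \eqref{eq:cumulants}, they are matched by the centered inverse Gaussian process $Z$ with $\mu=3b_2^2/b_3$ and $2\sigma^2=b_2/\mu^3$. Apply Theorem~\ref{thm:three} conditionally on $X$ and let $n\to\infty$. Together with Theorem~\ref{thm:exact}, this gives, for $c_1\le c_2$,
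\[
 d(c_2)\le g(X_{c_2},Z)+C\le g(X_{c_1},Z)+C\le d(c_1)+2C.
\]
The constant depends only on the law of $B$. Now \eqref{eq:brumelle} proves \eqref{eq:size} with $C_B=2C$.

For the lower bound, let $B\equiv1$ and fix one $\eps$ for which \eqref{eq:switch} holds. If $\rho<2\eps$, take $F_*=\rho/2$ in that construction. Then $p\ge\rho/(4\eps)$, so $\Delta_B(\rho)\ge\gamma_\eps\rho/(4\eps)$. If $\rho\ge2\eps$, Theorem~\ref{thm:periodic} gives $\Delta_B(\rho)\ge\rho^2/180\ge\eps\rho/90$.
\end{proof}

\section{Scope and further questions}
Theorems~\ref{thm:finite} and \ref{thm:size} give the range of loads on which \eqref{eq:ross} can fail and the order of the worst failure. In terms of delay, faster modulation adds at most $C_B$ to the mean waiting time. For unit service, an addition bounded away from zero occurs at every load. We have not determined the best constant, and we do not claim that the eighth moment is necessary.

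We do not decide which service laws have $\Delta_B\equiv0$. In particular, the exact ordering for exponential service remains open. Theorem~\ref{thm:exact} supplies no such law, because an inverse Gaussian process has infinitely many small jumps. The exact ordering for reversible chains is also not settled here. Finally, by \cite{BR98} and Theorem~\ref{thm:finite}, the least number of states in a counterexample lies between 3 and 24 at every load; we do not know its value.

\begin{thebibliography}{99}
\bibitem{BR98}
N.~B\"auerle and T.~Rolski (1998).
A monotonicity result for the workload in Markov-modulated queues.
J. Appl. Probab. \textbf{35} 741--747.

\bibitem{BG06}
J.~Blanchet and P.~Glynn (2006).
Complete corrected diffusion approximations for the maximum of a random walk.
Ann. Appl. Probab. \textbf{16} 951--983.

\bibitem{Brumelle71}
S.~L.~Brumelle (1971).
On the relation between customer and time averages in queues.
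J. Appl. Probab. \textbf{8} 508--520.

\bibitem{CCP91}
C.-S.~Chang, X.~Chao and M.~Pinedo (1991).
Monotonicity results for queues with doubly stochastic Poisson arrivals: Ross's conjecture.
Adv. Appl. Probab. \textbf{23} 210--228.

\bibitem{Chatterjee06}
S.~Chatterjee (2006).
A generalization of the Lindeberg principle.
Ann. Probab. \textbf{34} 2061--2076.

\bibitem{Crommelin32}
C.~D.~Crommelin (1932).
Delay probability formulae when the holding times are constant.
Post Office Electr. Engrs. J. \textbf{25} 41--50.

\bibitem{DeVylder78}
F.~De Vylder (1978).
A practical solution to the problem of ultimate ruin probability.
Scand. Actuar. J. \textbf{1978} 114--119.

\bibitem{Esseen66}
C.-G.~Esseen (1966).
On the Kolmogorov--Rogozin inequality for the concentration function.
Z. Wahrsch. Verw. Gebiete \textbf{5} 210--216.

\bibitem{Friedman64}
A.~Friedman (1964).
Partial Differential Equations of Parabolic Type.
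Prentice-Hall, Englewood Cliffs, NJ.

\bibitem{GH73}
D.~Geman and J.~Horowitz (1973).
Remarks on Palm measures.
Ann. Inst. H. Poincar\'e Sect. B \textbf{9} 215--232.

\bibitem{Heyman82}
D.~P.~Heyman (1982).
On Ross's conjectures about queues with non-stationary Poisson arrivals.
J. Appl. Probab. \textbf{19} 245--249.

\bibitem{Leskela22}
L.~Leskel\"a (2022).
Ross's second conjecture and supermodular stochastic ordering.
Queueing Syst. \textbf{100} 213--215.

\bibitem{MR04}
N.~Miyoshi and T.~Rolski (2004).
Ross-type conjectures on monotonicity of queues.
Aust. N. Z. J. Stat. \textbf{46} 121--131.

\bibitem{RP81}
L.~C.~G.~Rogers and J.~W.~Pitman (1981).
Markov functions.
Ann. Probab. \textbf{9} 573--582.

\bibitem{Rolski81}
T.~Rolski (1981).
Queues with nonstationary input stream: Ross's conjecture.
Adv. Appl. Probab. \textbf{13} 603--618.

\bibitem{Rolski86}
T.~Rolski (1986).
Upper bounds for single server queues with doubly stochastic Poisson arrivals.
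Math. Oper. Res. \textbf{11} 442--450.

\bibitem{Ross78}
S.~M.~Ross (1978).
Average delay in queues with non-stationary Poisson arrivals.
J. Appl. Probab. \textbf{15} 602--609.

\bibitem{Shmalo26}
Y.~Shmalo (2026).
Finite-state counterexamples to Ross's second queueing conjecture.
Preprint, arXiv:2609.25084.

\bibitem{Siegmund79}
D.~Siegmund (1979).
Corrected diffusion approximations in certain random walk problems.
Adv. Appl. Probab. \textbf{11} 701--719.

\bibitem{Whitt14}
W.~Whitt (2014).
Heavy-traffic limits for queues with periodic arrival processes.
Oper. Res. Lett. \textbf{42} 458--461.

\bibitem{Williams74}
D.~Williams (1974).
Path decomposition and continuity of local time for one-dimensional diffusions, I.
Proc. London Math. Soc. (3) \textbf{28} 738--768.
\end{thebibliography}
\end{document}
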